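\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\SAut}{\mathrm{SAut}}
\newcommand{\TAut}{\mathrm{TAut}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\Card}{\operatorname{Card}}
\newcommand{\sub}[1]{\bigskip\noindent{\it #1}\par\nobreak\noindent\ignorespaces}

\newtheorem*{MainA}{Theorem A}
\newtheorem*{MainA1}{Theorem A.1}
\newtheorem*{MainA2}{Theorem A.2}
\newtheorem*{MainB}{Theorem B}
\newtheorem*{MainD}{Theorem D}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{A Short Proof of the Nonlinearity of Groups of Polynomial
Automorphisms of the Plane}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Mathieu proved that, over an infinite field, the polynomial automorphisms
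of the plane which fix the origin and have jacobian one form a group which
is not linear over any commutative ring. In characteristic zero, he also
found finitely generated groups of plane automorphisms with this property.
We give a short proof of his theorem. It uses no structure theory of the
automorphism group, and it treats all infinite fields at once.
\end{abstract}

\section*{Introduction}

We say that a group is {\it linear over a ring} if it embeds into
$\GL(n,R)$ for some $n$ and some commutative ring $R$. Given a field $K$,
write $\Aut_0\,K^2$ for the group of polynomial automorphisms of the plane
which fix the origin. It contains the subgroups
\[
\SAut_0\,K^2=\{\phi\mid \det\mathrm{d}\phi=1\}\quad\supset\quad
\Aut_1\,K^2=\{\phi\mid \mathrm{d}\phi|_{\bf 0}=\id\}.
\]
Our purpose is a simple proof of the main theorem of \cite{M1}.

\begin{MainA}[Mathieu]
(A.1) For every infinite field $K$, the group $\SAut_0\,K^2$ is not linear
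over a ring.

(A.2) For every field $K$ of characteristic zero, $\Aut_0\,K^2$ has a
finitely generated subgroup which is not linear over a ring.
\end{MainA}

Earlier, Cornulier \cite{Co} had shown that the full automorphism group is
not linear over a field in characteristic zero, and he had asked for a
finitely generated example. According to \cite{M1}, Boutonnet and Furter
independently found one which is not linear over a field.

The proof in \cite{M1}, like the one in the revised version \cite{M2}, has
two main parts. The passage from rings to fields relies on van der Kulk's
theorem and on reduced words in amalgamated products. The case of fields
relies, in positive characteristic, on a theory of semi-algebraic
characters inspired by Borel and Tits. We replace both parts.

For the passage from rings to fields, it is enough to know that no
nontrivial element of $\Aut_1\,K^2$ commutes with both a vertical and a
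horizontal shear. This takes a few lines. For the case of fields, we show
that a representation of degree $n$ kills one of $n^2+1$ shears chosen in
advance. The reason is that dimensions can increase at most $n^2$ times
along a chain of closed subgroups of $\GL(n)$. The only arithmetic input is
the existence of two finite subsets of $K$ with many equal power sums.

Several ingredients are borrowed. Mathieu already uses the action of the
diagonal torus on the shears, and the fact that the congruence subgroups of
two ideals with zero product commute. The dimension count is a standard
device for algebraic groups, and the equal power sums come from the
classical construction for the Prouhet--Tarry--Escott problem \cite{Pr}.
Lemma \ref{Wehr} is the argument of Wehrfritz \cite{W}, as described by
Dru\c{t}u and Sapir \cite{DS}, and the group to which we apply it lies in
the one used in \cite{M2}.

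Section 1 contains the two lemmas on shears. Theorem A.2 is proved in
Section 2 and Theorem A.1 in Section 3, from textbook facts only. Section 4
is a complement, not needed for Theorem A. It gives brief proofs of the two
other results announced in the abstract of \cite{M1}, namely its Theorems B
and D. The criterion called Theorem C in \cite{M1} is not revisited.

\section{Shears and Linearity over a Ring}

In this section $K$ is any field. Polynomial maps are regarded as tuples of
polynomials. We set $g^h=hgh^{-1}$, and we say that a morphism $\rho$
{\it kills} $g$ if $\rho(g)=1$.

\sub{1.1 The centralizer of two shears}
For $f\in x^2K[x]$, define two elements of $\Aut_1\,K^2$ by
\[
u(f):(x,y)\mapsto (x,\,y+f(x)),\qquad v(f):(x,y)\mapsto (x+f(y),\,y).
\]
We have $u(f)u(g)=u(f+g)$, and likewise for $v$.

\begin{lemma}\label{cent}
Let $f,g\in x^2K[x]$ be nonzero. If $\phi\in\Aut_1\,K^2$ commutes with
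$u(f)$ and $v(g)$, then $\phi=\id$.
\end{lemma}

\begin{proof}
Write $\phi=(P,Q)$. The second coordinate of $\phi\,u(f)=u(f)\,\phi$ reads
\[
Q(x,y+f(x))=Q(x,y)+f(P(x,y)).
\]
At $x=0$ we get $f(P(0,y))=0$. So $P(0,y)$ is a constant, equal to
$P(0,0)=0$, and $x$ divides $P$. Now $P$ is irreducible, being the image of
$x$ under an automorphism of $K[x,y]$. Hence $P=cx$, and $c=1$ because
$\mathrm{d}\phi|_{\bf 0}=\id$. By symmetry $Q=y$.
\end{proof}

\sub{1.2 From fields to rings}
Let $\mathcal F$ be a nonempty finite set of nonzero polynomials in
$x^2K[x]$. Let $H\subset\Aut_1\,K^2$ be the group generated by the $u(f)$
and $v(f)$ for $f\in\mathcal F$, and let $G$ be any group containing $H$.

\begin{lemma}\label{ring}
Assume that every morphism $G\to\GL(n,L)$, for every field $L$, kills some
$u(f)$ and some $v(g)$ with $f,g\in\mathcal F$. Then no morphism
$\rho:G\to\GL(n,R)$, with $R$ a commutative ring, is injective.
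\end{lemma}

\begin{proof}
For $\phi\in G$, let $I(\phi)$ be the ideal generated by the entries of
$\rho(\phi)-1$. The matrices $\rho(\phi)$ and $\rho(\psi)$ commute modulo
$I(\phi)I(\psi)$, so
\begin{equation}\label{comm}
I(\phi\psi\phi^{-1}\psi^{-1})\subset I(\phi)I(\psi).
\end{equation}
Set $J(f,g)=I(u(f))+I(v(g))$. The hypothesis, applied to the fraction field
of $R/\mathfrak p$, shows that each prime ideal $\mathfrak p$ contains some
$J(f,g)$ with $f,g\in\mathcal F$. The product of all these ideals is
therefore a finitely generated ideal contained in the nilradical, so it is
nilpotent. Thus, allowing repetitions, there are $f_i,g_i\in\mathcal F$
with
\[
J(f_1,g_1)\cdots J(f_r,g_r)=0.
\]
Start from any $\phi_0\neq 1$ in $H$. Given $\phi_{i-1}\neq1$ in $H$, Lemma
\ref{cent} shows that its commutator with one of $u(f_i)$, $v(g_i)$ is
nontrivial. Call this commutator $\phi_i$. Then $\phi_r\neq1$, whereas
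$I(\phi_r)=0$ by (\ref{comm}).
\end{proof}

\section{A Nonlinear Finitely Generated Subgroup}

In this section $\ch K=0$. Let $\Gamma\subset\Aut_0\,K^2$ be the group
generated by
\[
a=u(x^2),\qquad b=v(x^2),\qquad s:(x,y)\mapsto (x/2,\,y/2).
\]
These elements satisfy $a^s=a^2$ and $b^s=b^2$.

\sub{2.1 Wehrfritz's lemma}
Over a field, these two relations force nilpotency.

\begin{lemma}\label{Wehr}
Let $L$ be a field, and let $A,B,S\in\GL(n,L)$ satisfy $A^S=A^2$ and
$B^S=B^2$. For all sufficiently divisible $m\geq1$, every product of $n^2$
factors taken from $\{A^m-1,\,B^m-1\}$ is zero.
\end{lemma}

\begin{proof}
The finite set of eigenvalues of $A$ is stable under squaring, so it
consists of roots of unity. The same holds for $B$. Hence $A^m$ and $B^m$
are unipotent for sufficiently divisible $m$. If $\ch L>0$, unipotent
matrices have finite order and we are done.

If $\ch L=0$, set $\alpha=\log A^m$ and $\beta=\log B^m$, so that
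$\alpha^S=2\alpha$ and $\beta^S=2\beta$. Suppose that a word of length $N$
in $\alpha,\beta$ is nonzero. Its initial subwords are then eigenvectors of
the conjugation by $S$, for the distinct eigenvalues $1,2,\dots,2^N$. Hence
$N<n^2$. The lemma follows, since $A^m-1$ and $B^m-1$ are polynomials
without constant term in $\alpha$ and $\beta$ respectively.
\end{proof}

\sub{2.2 Proof of Theorem A.2}

\begin{MainA2}
The group $\Gamma$ is not linear over a ring.
\end{MainA2}

\begin{proof}
Let $\rho:\Gamma\to\GL(n,R)$ be a morphism. As $\Gamma$ is finitely
generated, we may assume that the ring $R$ is finitely generated, hence
noetherian. Apply Lemma \ref{Wehr} modulo each of its finitely many minimal
primes. We obtain $m\geq1$ such that every product of $n^2$ factors from
$\{\rho(a^m)-1,\,\rho(b^m)-1\}$ has its entries in the nilradical, which is
a nilpotent ideal. So these two matrices generate a nilpotent nonunital
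ring $N$, and $\rho$ maps $\langle a^m,b^m\rangle$ into the nilpotent group
$1+N$.

But $\langle a^m,b^m\rangle=\langle u(mx^2),v(mx^2)\rangle$ is nontrivial,
and its center is trivial by Lemma \ref{cent}. It is not nilpotent, so
$\rho$ is not injective.
\end{proof}

\section{Nonlinearity of $\SAut_0\,K^2$}

In this section $K$ is an infinite field, of any characteristic.

\sub{3.1 Equal sums of powers}
Call an integer $k\geq2$ {\it critical} if there are finite sets
$X,Y\subset K^*$ such that the differences
$s_j=\sum_{t\in X}t^j-\sum_{t\in Y}t^j$ satisfy
\[
s_1=\dots=s_k=0,\qquad s_{k+1}\neq0.
\]

\begin{lemma}\label{Prouhet}
There are infinitely many critical integers.
\end{lemma}

\begin{proof}
We construct, for each $d\geq0$, disjoint nonempty finite sets
$X,Y\subset K$ such that $\sum_{t\in X}f(t)=\sum_{t\in Y}f(t)$ for all
polynomials $f$ of degree $\leq d$. For $d=0$, take $\{0\}$ and $\{1\}$.
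To pass from $d$ to $d+1$, choose $c\in K$ such that $X\cup Y$ is disjoint
from its translate by $c$. The sets $X\cup(Y+c)$ and $Y\cup(X+c)$ work,
because $f(t)-f(t+c)$ has smaller degree than $f$.

The equality of sums fails for a polynomial which vanishes at all points of
$X\cup Y$ but one. So there is a first exponent $k+1$ with $s_{k+1}\neq0$,
and $k\geq d$. Deleting $0$ from $X$ or $Y$ does not change $s_j$ for
$j\geq1$.
\end{proof}

\sub{3.2 Counting dimensions}
Let $U$ be an abelian subgroup of a group $G$. An {\it operator} on $U$ will
mean an endomorphism of the form $w(g)=\prod_i (g^{h_i})^{\pm1}$, for
finitely many elements $h_i\in G$ normalizing $U$.

\begin{lemma}\label{dim}
Let $(U_k)$ be an increasing sequence of subgroups of $U$, and let
$\rho:G\to\GL(n,L)$ be a morphism, where $L$ is a field. The following
holds for all $k$, with at most $n^2$ exceptions: if an operator $w$ kills
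$U_{k-1}$, then $\rho(w(U_k))$ is finite.
\end{lemma}

\begin{proof}
We may assume that $L$ is algebraically closed. Let $A$ and $A_k$ be the
Zariski closures of $\rho(U)$ and $\rho(U_k)$ in $\GL(n,L)$. With at most
$n^2$ exceptions we have $\dim A_k=\dim A_{k-1}$, so that $A_k/A_{k-1}$ is
finite. The group $A$ is abelian and normalized by the $\rho(h_i)$. Hence
the formula for $w$ defines an endomorphism of the algebraic group $A$. Its
kernel is closed and contains $\rho(U_{k-1})$, so it contains $A_{k-1}$.
Thus the image of $A_k$ is finite.
\end{proof}

\sub{3.3 Proof of Theorem A.1}

\begin{MainA1}
The group $G=\SAut_0\,K^2$ is not linear over a ring.
\end{MainA1}

\begin{proof}
Fix $n$, and choose $n^2+1$ critical integers by Lemma \ref{Prouhet}. Let
$\rho:G\to\GL(n,L)$ be a morphism, with $L$ a field. By Lemma \ref{ring},
it suffices to show that $\rho$ kills $u(x^k)$ and $v(x^k)$ for one of the
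chosen integers $k$.

Let $U$ be the group of all $u(f)$, and let $U_k$ be the subgroup where
$\deg f\leq k$. For $t\in K^*$, the element $h_t:(x,y)\mapsto(t^{-1}x,ty)$
of $G$ satisfies
\begin{equation}\label{torus}
u(cx^j)^{h_t}=u(t^{j+1}cx^j).
\end{equation}
One of the chosen integers $k$ is not an exception in Lemma \ref{dim}. With
the corresponding sets $X$ and $Y$, the operator
\[
w(g)=\prod_{t\in X}g^{h_t}\,\prod_{t\in Y}(g^{h_t})^{-1}
\]
sends $u(cx^j)$ to $u(s_{j+1}cx^j)$. It kills $U_{k-1}$ and maps $U_k$ onto
$u(Kx^k)$. Therefore the group $E=\rho(u(Kx^k))$ is finite.

The infinite group $K^*$ acts on $E$ through conjugation by $\rho(h_t)$, so
infinitely many $t$ act trivially. One of them satisfies $t^{k+1}\neq1$. By
(\ref{torus}), $\rho$ kills $u((t^{k+1}-1)cx^k)$ for every $c\in K$, hence
it kills $u(x^k)$. It also kills $v(x^k)$, because the element
$(x,y)\mapsto(-y,x)$ of $G$ conjugates $u(f)$ to $v(f)^{-1}$.
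\end{proof}

\section{Complements}

Theorem A is now proved. In this last section $K$ is again any field.

\sub{4.1 Linearity of $\Aut_1\,K^2$}
The next proof is Mathieu's ping-pong argument, shortened by letting both
groups act on the same set. Here only, we use the theorem of Jung and van
der Kulk \cite{J,vdK}, in the following form: the polynomial automorphisms
of $K^2$ are generated by the affine ones and the maps
$(x,y)\mapsto(x,y+f(x))$ with $f\in K[x]$.

\begin{MainB}[Mathieu]
The group $\Aut_1\,K^2$ embeds into $\SL(2,K[t])$. If $K$ contains $k(t)$
for an infinite field $k$, it also embeds into $\SL(2,K)$.
\end{MainB}

\begin{proof}
Let $\Phi$ be the free product of copies of the additive group $x^2K[x]$,
indexed by the lines $\delta\subset K^2$ through the origin. For each
$\delta$, choose a vector $e$ spanning $\delta$ and a linear form $\ell$
with kernel $\delta$. Send the element $f$ of the copy indexed by $\delta$
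to
\[
p\mapsto p+f(\ell(p))\,e,\qquad\text{respectively}\qquad
p\mapsto p+f(t)\,\ell(p)\,e.
\]
This defines morphisms from $\Phi$ to $\Aut_1\,K^2$ and to $\SL(2,K[t])$.
Both groups act on $K[t]^2$. Suppose that $f\neq0$, and that $p\in K[t]^2$
is nonconstant with leading coefficient outside $\delta$. Then both maps
raise the degree of $p$ and move its leading coefficient into $\delta$. So
a nonempty reduced word raises the degree of a suitable $p$, and both
morphisms are injective.

Write $\phi\in\Aut_1\,K^2$ as a product $g_1\cdots g_r$ of the generators
of Jung and van der Kulk, and set $p_i=g_{i+1}\cdots g_r({\bf 0})$. Then
$\phi$ is also the product of the maps $p\mapsto g_i(p+p_i)-p_{i-1}$, each
of which is a linear map times some $u(f)$. Linear maps normalize the image
of $\Phi$, so $\phi$ is an element of this image times a linear map. The
latter is $\mathrm{d}\phi|_{\bf 0}=\id$. Hence $\Aut_1\,K^2\simeq\Phi$,
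which proves the first assertion.

For infinite $K$, the dimension of $x^2K[x]$ over the prime field is
$\Card K$, so $\Phi$ depends only on $\ch K$ and $\Card K$. If
$K\supset k(t)$ with $k$ infinite, take a transcendence basis $\{t\}\sqcup T$
of $K/k$ and set $L=k(T)$. Then $\Card L=\Card K$, and
$\Aut_1\,K^2\simeq\Aut_1\,L^2\subset\SL(2,L[t])\subset\SL(2,K)$.
\end{proof}

\sub{4.2 Dimension three}
Let ${\bf m}$ be an ideal of finite codimension in $K[z,x,y]$. Let
$\TAut_{\bf m}\,K^3$ be the group of tame automorphisms of $K^3$ whose
coordinates are congruent to $z,x,y$ modulo ${\bf m}$. Lemmas \ref{ring}
and \ref{dim} give the following result, which of course extends to any
larger group.

\begin{MainD}[Mathieu]
The group $G=\TAut_{\bf m}\,K^3$ is not linear over a ring.
\end{MainD}

\begin{proof}
Choose a nonzero $r\in x^2K[x]$ with $r(x),r(y)\in{\bf m}$, and set
$I=rK[x]$. For $a\in I$ and $f\in I[z]$, the maps
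\[
\tau_a:(z,x,y)\mapsto(z+a,x,y),\qquad u(f):(z,x,y)\mapsto(z,x,y+f)
\]
belong to $G$, and $\tau_a^{-1}u(f(z))\tau_a=u(f(z+a))$. Fix $n$. We will
find a finite set $\mathcal F\subset I\setminus\{0\}$ such that every
morphism $\rho:G\to\GL(n,L)$, with $L$ a field, kills $u(f)$ for some
$f\in\mathcal F$. Exchanging $x$ and $y$ gives the same for $v$. Lemma
\ref{ring}, with the plane shears extended so as to fix $z$, then proves
the theorem.

Assume that $\ch K=0$. Let $U=u(I[z])$, and let $U_k$ be the subgroup where
$\deg_z f\leq k$. The $k$-th power of the operator
$u(f)\mapsto u(f(z+r)-f(z))$ kills $U_{k-1}$ and maps $U_k$ onto $u(r^kI)$.
By Lemma \ref{dim}, the group $\rho(u(r^kI))$ is finite for some $k$ with
$1\leq k\leq n^2+1$. Being divisible, it is trivial. So
$\mathcal F=\{r^2,\dots,r^{n^2+2}\}$ works.

Assume that $\ch K=p>0$. Set $a_j=rx^j$, and let $E_j$ be the $\F_p$-span
of the $a_i$ with $0\leq i<j$. The polynomial
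$f_j(z)=r\prod_{e\in E_j}(z-e)$ is additive in $z$, since its roots form a
group. Hence
\[
\tau_a^{-1}u(f_j)\tau_a=u(f_j)\,u(f_j(a)),
\]
where $f_j(a_i)=0$ for $i<j$, and $f_j(a_j)\neq0$. For some $j\leq n^2$,
the matrix $\rho(\tau_{a_j})$ is a linear combination of the
$\rho(\tau_{a_i})$ with $i<j$. It then commutes with $\rho(u(f_j))$, so
$\rho$ kills $u(f_j(a_j))$. Thus
$\mathcal F=\{f_j(a_j)\mid 0\leq j\leq n^2\}$ works.
\end{proof}

\end{document}
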